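# Schreier special groups, unitary representations, and links in homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montoli, Rodelo and Van der Linden asked whether a group that is intrinsic Schreier special for every imaginary splitting must be 2-Engel. The answer is no. We show that the groups which are special for every splitting, in every presentation of the category of groups as a variety, are exactly J. Levine's algebraically closed groups. For Lie algebras this condition is equivalent to homological locality. For groups it is not, so Levine's closure differs from homology localization. The proof uses an extension theorem for unitary representations along homologically 2-connected homomorphisms. The same theorem shows that every homology 3-sphere other than $S^3$ contains a link that is not topologically concordant to any link in $S^3$. This disproves a conjecture of Davis.

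## 1. Results

### Special objects

The *intrinsic Schreier special objects* of [MRV] depend on two choices: a comonadic cover and a natural imaginary splitting. The authors prove that 2-Engel groups and Lie algebras are special for all splittings of the free-algebra comonad, and leave the converse open [MRV, §§11–12]. They also ask what property of the category of groups makes all its protomodular objects, that is, all groups, special [MRV, §10].

We work with groups, or with Lie algebras over a field. In statements covering both, products of Lie algebra elements are to be read as sums.

Let $P_n$ be the comonad induced by the set-valued functor $X\mapsto X^n$ and its left adjoint. Thus $P_1$ is the free-algebra comonad of [MRV]. Finitely generated projectives are free, so the $P_n$ are the free-algebra comonads of all presentations of our category as a one-sorted finitary variety. Call an object **$n$-special** if it is special for every natural imaginary splitting of $P_n$, and **absolutely special** if it is $n$-special for all $n\ge1$.

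Consider finite systems of equations over an object $G$,
$$x_i=u_i(x,g)\qquad(1\le i\le n),$$
where the $u_i$ are words and $g$ is a tuple of parameters in $G$. The system is **contractible** if each $u_i(x,1)$ is trivial in the free object $F(x)$. It is **acyclic** if each $u_i(x,1)$ lies in $[F(x),F(x)]$. We call $G$ **closed**, respectively **acyclically closed**, if every such system has exactly one solution.

Closed groups were introduced by Levine [L1] to study link concordance. The universal closed group $\widehat G$ under $G$ is his *algebraic closure*. The universal acyclically closed group $E(G)$ under $G$ is the *homology localization* of [Cha]; see also [CO, §3].

**Theorem A.**

1. *A group or Lie algebra is absolutely special if and only if it is closed.*
2. *Nilpotent groups and Lie algebras are absolutely special. A finite group, or a finite-dimensional Lie algebra, is 1-special if and only if it is nilpotent. In particular, the dihedral group of order 16 is absolutely special but not 2-Engel.*
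3. *The splittings of $P_1$ for which all groups are special are exactly those given by the words $y^kxy^{1-k}$, $k\in\mathbb Z$.*

Part 2 answers the first question. Part 3 shows that the phenomenon in the second question is a property of the splitting, rather than of the category alone.

Is being absolutely special a homological condition? To my knowledge, no group was known for which $\widehat G$ and $E(G)$ differ. Here groups and Lie algebras behave differently.

**Theorem B.**

1. *Every closed Lie algebra is acyclically closed.*
2. *Let $F$ be a finitely generated free group, and let $g,h$ be distinct members of a basis. The equations*
$$a^2b^3=g,\qquad (ab)^5a^{-2}=h \tag{1}$$
*are equivalent to an acyclic system, but have no solution in $\widehat F$. Moreover, the natural map $\widehat F\to E(F)$ is not surjective.*

### Extending representations

Call a homomorphism **2-connected mod 2** if it is bijective on $H_1(-;\mathbb F_2)$ and surjective on $H_2(-;\mathbb F_2)$. Homomorphisms with the same property over $\mathbb Z$ are examples.

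**Theorem C.** *Let $f:G\to\Gamma$ be a homomorphism of finitely presented groups that is 2-connected mod 2. Every representation of $G$ in $U(n)$ or $SO(3)$ that factors through a finitely generated free group extends along $f$ to $\Gamma$.*

Theorem 3.1 is a more general statement. There are two classical precedents. Stallings' theorem [S] uses homological hypotheses but controls only nilpotent quotients. The theorem of Gerstenhaber and Rothaus [GR] extends all unitary representations, but requires that $\Gamma$ arise from $G$ by adding equally many generators and relations, with nonsingular exponent matrix.

Unitary representations of algebraic closures were studied in [L2], and I make no priority claim for the case where $G$ is free and normally generates $\Gamma$. For the next application it is essential that normal generation is not assumed.

### Links in homology spheres

Call links $L\subset M$ and $L'\subset M'$ in integral homology 3-spheres **concordant** if they cobound disjoint locally flat annuli in a compact topological cobordism $W$ with $H_*(W,M;\mathbb F_2)=0$. This includes concordance in any integral homology cobordism.

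Davis conjectured that every link in a homology sphere is topologically concordant, in an integral homology cobordism, to a link in $S^3$ [D2, Conjecture 1.1]. He proved this modulo every term of the solvable filtration [D1] and of the Whitney tower filtration [D2]. The smooth analogue is false, by A. Levine [AL] and Hom–Levine–Lidman [HLL], but their obstructions do not apply topologically.

**Theorem D.**

1. *Let $p,q\geq3$ be odd and coprime. In the Brieskorn sphere $\Sigma(2,p,q)$, the two-component link formed by the singular fibres of orders $p$ and $q$ is not concordant to any link in $S^3$.*
2. *Every integral homology 3-sphere other than $S^3$ contains a link that is not concordant to any link in $S^3$.*

So the conjecture already fails for two fibres of the Poincaré sphere. The case of knots is not settled here.

## 2. Proof of Theorem A

For $P_n$, an imaginary morphism from $X$ to $Y$ is a function $X^n\to Y^n$, and Kleisli composition is composition of functions. By the Yoneda lemma, a natural imaginary splitting is an $n$-tuple $w(x,y)$ of words in $x_1,\dots,x_n,y_1,\dots,y_n$ such that
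$$w(x,1)=x,\qquad w(1,y)=y.$$
Call such a tuple *unital*. By the one-sided loop criterion of [MRV, §8], $G$ is special for $w$ exactly when $x\mapsto w(x,y)$ is a bijection of $G^n$ for every $y\in G^n$.

**Part 1.** The equation $w(x,y)=z$ is equivalent to the system $x_i=z_iw_i(x,y)^{-1}x_i$, with parameters $y,z$. This system is contractible. Hence closed objects are absolutely special.

Conversely, let $x=u(x,g)$ be contractible. After adding unused parameters or equations $x_i=1$, we may assume that there are equally many unknowns and parameters. Put
$$w_i(x,y)=x_i\,u_i(x,y)^{-1}\,u_i(1,y)\,y_i .$$
This tuple is unital, and the system is equivalent to the equations $w_i(x,g)=u_i(1,g)g_i$. So it has exactly one solution in an absolutely special object.

**Part 2.** For an acyclic system and a tuple $z$ of central elements,
$$u(xz,g)=u(x,g). \tag{2}$$
Therefore a solution modulo the centre lifts to exactly one solution, namely $u(\tilde x,g)$ for any lift $\tilde x$. By induction on the class, nilpotent objects are acyclically closed, and hence absolutely special.

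Let $G$ be a finite 1-special group. Put $e_1(x,y)=[x,y]$ and $e_{k+1}(x,y)=[e_k(x,y),y]$. For $a,b\in G$, the sequence $e_k(a,b)$ is eventually periodic, so some term $z$ satisfies $e_m(z,b)=z$ for some $m\geq1$. The word $w=x\,e_m(x,y)^{-1}y$ is unital, and $w(z,b)=b=w(1,b)$. Hence $z=1$. Thus $G$ is an Engel group, and it is nilpotent by Zorn's theorem.

In a finite-dimensional Lie algebra, suppose that $\operatorname{ad}b$ is not nilpotent. Then $f(\operatorname{ad}b)$ is singular for some polynomial $f$ with $f(0)=1$. The unital word $f(\operatorname{ad}y)x+y$ shows that the algebra is not 1-special. Now apply Engel's theorem.

Finally, the nilpotent group $\langle r,s\mid r^8,s^2,(rs)^2\rangle$ has $[[r,s],s]=r^4\ne1$.

**Part 3.** By the Yoneda lemma, all groups are special for $w$ exactly when $(w,y)$ is a basis of $F(x,y)$. This holds for $w=y^kxy^{1-k}$.

Conversely, suppose that $(w,y)$ is a basis. Then $x\mapsto wy^{-1}$, $y\mapsto y$ is an automorphism acting trivially on the abelianization. By Nielsen's theorem it is inner. It fixes $y$, so it is conjugation by some $y^k$. ∎

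## 3. The extension theorem

Let $K\subset O(N)$ be an algebraic subgroup over $\mathbb R$. Let $A$ be a finite elementary abelian 2-group of algebraic automorphisms of $K$, such that $Q=K(\mathbb R)^A$ is a finite 2-group. We use two examples.

- For $K=SO(3)$, let $A$ be the diagonal subgroup acting by conjugation. Then $Q$ is the Klein four-group.
- For $K=U(n)$, let $A$ be generated by complex conjugation and by conjugation with diagonal sign matrices. Then $Q=\{\pm1\}^n$.

For a finitely generated group $G$, let $R(G)$ be the affine $\mathbb R$-scheme $S\mapsto\operatorname{Hom}(G,K(S))$. The group $A$ acts on it.

Call $\rho:G\to K(\mathbb R)$ **accessible** if $\rho\in\varphi(Z(\mathbb R))$ for some $A$-equivariant morphism $\varphi:Z\to R(G)$, where $Z$ is a smooth irreducible affine $\mathbb R$-variety whose $A$-action has a real fixed point.

**Theorem 3.1.** *Let $f:G\to\Gamma$ be a homomorphism of finitely presented groups that is 2-connected mod 2. Then every accessible representation of $G$ extends to $\Gamma$.*

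In our two examples, every representation of a free group of rank $m$ is accessible: take $Z=K^m$, with the trivial representation as fixed point. Accessibility is preserved by precomposition with homomorphisms. So Theorem 3.1 implies Theorem C.

The proof has a local step, in the spirit of Stallings' theorem, and a global step, which counts fixed points modulo 2.

**Lemma 3.2.** *Let $f$ be as in Theorem 3.1. Every $\rho_0:G\to Q$ extends uniquely to a homomorphism $\sigma_0:\Gamma\to Q$. The morphism $R(\Gamma)\to R(G)$ is étale at $\sigma_0$.*

*Proof.* Write $H_*(\Gamma,G;-)$ for the relative homology of the mapping cylinder of $BG\to B\Gamma$. The hypothesis says that $H_i(\Gamma,G;\mathbb F_2)=0$ for $i\le2$.

We use a standard lifting principle. Let $H\to\bar H$ be a surjection with abelian kernel $V$. Suppose that $\bar\sigma:\Gamma\to\bar H$ is given, and that $\tau:G\to H$ lifts $\bar\sigma f$. If
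$$H^1(\Gamma,G;V)=H^2(\Gamma,G;V)=0,$$
then $\bar\sigma$ has exactly one lift $\sigma$ with $\sigma f=\tau$. Indeed, the obstruction lies in the second group, and the lifts form a torsor under the first.

Apply this along a central series of $Q$ with factors $\mathbb F_2$. This gives the existence and uniqueness of $\sigma_0$.

Now let $\Gamma$ act on $Q$-modules through $\sigma_0$. The module $\mathbb F_2[Q]$ has a finite filtration with trivial factors, so $H_i(\Gamma,G;\mathbb F_2[Q])=0$ for $i\le2$. For these $i$, the abelian group $H_i(\Gamma,G;\mathbb Z[Q])$ is finitely generated, because $G$ and $\Gamma$ are finitely presented. Its tensor product with $\mathbb F_2$ vanishes by universal coefficients, so it is finite. Hence $H_i(\Gamma,G;\mathbb R[Q])=0$. Maschke's theorem and duality give
$$H^i(\Gamma,G;V)=0\qquad(i\le2)$$
for every finite-dimensional real representation $V$ of $Q$.

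Let $(S,\mathfrak m)$ be an Artinian local $\mathbb R$-algebra with residue field $\mathbb R$, and let $I\subset\mathfrak m$ be an ideal with $\mathfrak mI=0$. Since $K$ is smooth, $K(S)\to K(S/I)$ is onto. Its kernel is $\operatorname{Lie}(K)\otimes I$, on which conjugation acts through $K(\mathbb R)$.

By the lifting principle and induction on the length of $S$, restriction is a bijection from deformations of $\sigma_0$ over $S$ to deformations of $\rho_0$ over $S$. Thus $R(\Gamma)\to R(G)$ induces an isomorphism of completed local rings, and is étale at $\sigma_0$. ∎

**Lemma 3.3.** *Let $Z$ be a smooth irreducible affine $\mathbb R$-variety. Let $Y$ be a closed subscheme of $Z\times O(N)^m$, with projection $\pi:Y\to Z$. Let $A$ act on $Y$ and $Z$ so that $\pi$ is equivariant, and let $z_0\in Z(\mathbb R)^A$. Assume that:*

- *there is exactly one $A$-fixed real point $y_0$ over $z_0$;*
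- *$\pi$ is étale at $y_0$.*

*Then $\pi(Y(\mathbb R))=Z(\mathbb R)$.*

*Proof.* The scheme $Y$ is smooth at $y_0$, so $y_0$ lies on a unique irreducible component $Y_0$, which we give its reduced structure. This component is $A$-invariant. Its function field $k'$ is a finite extension of $k=\mathbb R(Z)$. We first prove that $[k':k]$ is odd.

*Step 1: a field whose finite extensions have 2-power degree.* The maximal ideal of $\mathcal O_{Z,z_0}$ is a direct sum of $A$-eigenspaces. So we can choose regular parameters $t_1,\dots,t_d$ with $a\cdot t_i=\chi_i(a)t_i$, for characters $\chi_i:A\to\{\pm1\}$.

Let $\Delta=\mathbb Z_{(2)}^d$ with the lexicographic order, where $\mathbb Z_{(2)}$ denotes the rationals with odd denominator. Let $\Lambda$ be the Hahn field of real series $\sum_{\gamma\in\Delta}c_\gamma t^\gamma$ with well-ordered support. Its valuation ring $\mathcal V$ is henselian, with residue field $\mathbb R$. Let $A$ act on $\Lambda$ by
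$$a\cdot t^\gamma=\Bigl(\prod_i\chi_i(a)^{\gamma_i}\Bigr)t^\gamma,$$
reading the exponents of the signs modulo 2. Taylor expansion gives equivariant local embeddings
$$\mathcal O_{Z,z_0}\subset\mathbb R[[t_1,\dots,t_d]]\subset\mathcal V,$$
and hence an equivariant embedding $k\subset\Lambda$.

By Ostrowski's theorem, a finite extension of a henselian field of residue characteristic zero has degree equal to its ramification index times its residue degree. For $\Lambda$, the residue degree is 1 or 2. The ramification index is the order of a finite subgroup of $\mathbb Q^d/\Delta$, so it is a power of 2.

Consequently $k'\otimes_k\Lambda$ is a product of fields of 2-power degree over $\Lambda$. The factors of degree one correspond to the set $\mathcal E$ of $k$-embeddings $k'\to\Lambda$. The 2-group $A$ acts on $\mathcal E$ by $\iota\mapsto a\iota a^{-1}$. Therefore
$$[k':k]\equiv|\mathcal E|\equiv|\mathcal E^A|\pmod2. \tag{3}$$

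*Step 2: exactly one embedding is fixed.* The ring $\mathbb R[Y_0]$ is generated over $\mathbb R[Z]$ by entries of orthogonal matrices. If the squares of some elements of $\Lambda$ sum to 1, these elements lie in $\mathcal V$, since leading coefficients of squares cannot cancel. So every $\iota\in\mathcal E$ maps $\mathbb R[Y_0]$ into $\mathcal V$.

Passing to the residue field gives a real point $c(\iota)$ over $z_0$. The map $c$ is equivariant. Hence every fixed embedding satisfies $c(\iota)=y_0$.

Since $\pi$ is étale at $y_0$, Hensel's lemma gives exactly one local homomorphism $\mathcal O_{Y,y_0}\to\mathcal V$ over $\mathcal O_{Z,z_0}$. It is injective: its source is a domain algebraic over $\mathcal O_{Z,z_0}$, so any nonzero ideal meets that subring nontrivially. It therefore extends to $k'$.

Thus exactly one $\iota\in\mathcal E$ has $c(\iota)=y_0$, and by uniqueness it is fixed. By (3), $[k':k]$ is odd.

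*Step 3: surjectivity.* Choose a primitive element of $k'/k$. Over some nonempty Zariski open $U\subset Z$, it presents $Y_0$ as the zero set in $U\times\mathbb A^1$ of a monic polynomial of odd degree. So every point of $U(\mathbb R)$ has a real preimage.

Since $Z$ is smooth and irreducible, $U(\mathbb R)$ is dense in $Z(\mathbb R)$ for the Euclidean topology. Since $O(N)^m$ is compact, $\pi(Y(\mathbb R))$ is closed. The lemma follows. ∎

*Proof of Theorem 3.1.* Let $\varphi:Z\to R(G)$ exhibit $\rho$ as accessible, and let $z_0$ be a real fixed point. Put
$$Y=Z\times_{R(G)}R(\Gamma).$$
A finite generating set of $\Gamma$ embeds $Y$ as a closed subscheme of $Z\times O(N)^m$.

The representation $\rho_0=\varphi(z_0)$ is fixed by $A$, so it takes values in $Q$. The fixed real points of $Y$ over $z_0$ are its extensions $\Gamma\to Q$. By Lemma 3.2 there is exactly one, and $Y\to Z$ is étale there by base change. By Lemma 3.3, every representation in $\varphi(Z(\mathbb R))$ extends to $\Gamma$. ∎

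## 4. Proof of Theorem B

### Lie algebras

Let $\mathfrak g$ be closed, and let $x=u(x,g)$ be an acyclic system over it.

*Uniqueness.* Let $d$ be the difference of two solutions. Expanding by multilinearity gives $d_j=\sum_kD_{jk}d_k$, where each $D_{jk}$ is a linear combination of nonempty products of inner derivations. This is a contractible system in $d$. It has the solution zero, so $d=0$.

*Existence.* In the free Lie algebra on the variables $x,y$, write
$$u_j(x,y)=\ell_j(y)+\sum_k[x_k,p_{kj}]+\sum_i[y_i,q_{ij}],$$
with $\ell_j$ linear. In its enveloping algebra, which is free associative, write
$$u_j=\sum_kx_kM_{kj}+\sum_iy_iN_{ij}.$$
By acyclicity, the $M_{kj}$ have zero constant term. Under the adjoint action,
$$[u_j,z]=\sum_k[x_k,M_{kj}z]+\sum_i[y_i,N_{ij}z]. \tag{4}$$

Introduce new unknowns $v_{kj}$, and put
$$r_j(x,v,y)=\ell_j(y)+\sum_i\Bigl[y_i,\;q_{ij}(x,y)+\sum_lN_{il}(x,y)v_{lj}\Bigr].$$
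Consider the system
$$x_j=r_j,\qquad v_{kj}=p_{kj}(r,y)+\sum_lM_{kl}(r,y)v_{lj}.$$
At $y=0$ we have $r=0$, and all right-hand sides vanish. So the system is contractible. Let $(x,v)$ be its solution at $y=g$.

The error $e_j=u_j(x,g)-x_j$ equals
$$e_j=\sum_k[x_k,p_{kj}]-\sum_{i,l}[g_i,N_{il}v_{lj}].$$
By (4) and the equations for $v$,
$$\sum_l[e_l,v_{lj}]=\sum_k\Bigl[x_k,\sum_lM_{kl}v_{lj}-v_{kj}\Bigr]+\sum_{i,l}[g_i,N_{il}v_{lj}]=-e_j.$$
This is a contractible system in $e$, with parameters $v$. Hence $e=0$, which proves part 1.

### Groups

The exponent matrix of (1) is $\left(\begin{smallmatrix}2&3\\3&5\end{smallmatrix}\right)$, which has determinant 1. Nielsen transformations of the two relators therefore turn (1) into an acyclic system.

We recall Levine's construction of $\widehat F$ [L1]. Call $F\to D$ *admissible* if $D$ is finitely presented and normally generated by the image of $F$, the map is bijective on $H_1(-;\mathbb Z)$, and $H_2(D;\mathbb Z)=0$. Two operations preserve admissibility.

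- *Adjoin a solution of a contractible system.* The new generators lie in the normal closure of $D$. Attaching the corresponding 1-cells and 2-cells to $BD$ does not change homology, since the relative boundary matrix is the identity.
- *Identify two solutions $x,x'$ of a contractible system.* Let $N$ be the normal closure of the elements $x_i^{-1}x'_i$. By (2), $N=[N,D]$. The five-term homology sequence then shows that $D/N$ is admissible.

At each stage there are countably many such operations. A diagonal enumeration gives a sequence $F=D_0\to D_1\to\cdots$ of admissible groups whose colimit is closed. Homomorphisms to closed groups extend uniquely across both operations, so this colimit is $\widehat F$. In particular, $F$ normally generates $\widehat F$.

Let $B$ be free on $a,b$ and the basis elements of $F$ other than $g,h$. Equations (1) define a homomorphism $F\to B$ that is bijective on $H_1$. Let
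$$\rho:B\longrightarrow\langle a,b\mid a^2,b^3,(ab)^5\rangle\cong A_5\subset SO(3)$$
be the quotient map, sending the other generators to 1. It is nontrivial, and it kills the image of $F$.

Suppose that (1) has a solution in $\widehat F$. Then it has one in some $D_k$, so $F\to D_k$ factors through a homomorphism $B\to D_k$. This homomorphism is bijective on $H_1$, and $H_2(D_k)=0$. By Theorem C, $\rho$ extends to $D_k$. The extension kills $F$, which normally generates $D_k$, so it is trivial. This is a contradiction.

For the last assertion we use two properties proved in [Cha]. First, $E$ inverts integrally 2-connected maps of finitely presented groups, so $E(F)\cong E(B)$. Second, $E(B)$ is the colimit of a sequence $B\to B_1\to B_2\to\cdots$ of such maps.

By Theorem C, the extensions of $\rho$ to each $B_k$ form a nonempty compact space. The inverse limit of these spaces is nonempty, so $\rho$ extends to $E(B)$. Thus $F$ does not normally generate $E(F)$. It does normally generate $\widehat F$, so $\widehat F\to E(F)$ is not onto. ∎

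## 5. Proof of Theorem D

**Proposition 5.1.** *Let $L$ be a link in a homology sphere $M$, and let $\rho:\pi_1M\to K(\mathbb R)$. Suppose that the pullback of $\rho$ to $\pi_1(M\setminus L)$ is accessible. Then $\rho$ extends to $\pi_1W$ for every concordance $(W,C)$ starting at $(M,L)$. If $\rho$ is also nontrivial on a component of $L$, then $L$ is not concordant to a link in $S^3$.*

*Proof.* The annuli $C$ have normal bundles [FQ, §9.3]. Let $X_C$ and $X_L$ be the exteriors of $C$ and $L$. They are compact manifolds, so their fundamental groups are finitely presented. Each annulus deformation retracts to its end in $M$, so excision gives
$$H_*(X_C,X_L;\mathbb F_2)\cong H_*(W,M;\mathbb F_2)=0.$$
The second homology of a connected space surjects onto that of its fundamental group. Hence $\pi_1X_L\to\pi_1X_C$ is 2-connected mod 2.

By Theorem 3.1, the pullback of $\rho$ extends to $\pi_1X_C$. The extension kills the meridians of $L$, which are also meridians of $C$. By van Kampen's theorem it descends to $\pi_1W$, where it extends $\rho$.

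If the other end of $W$ is $S^3$, each component of $L$ is freely homotopic along its annulus to a loop in $S^3$. It is therefore null-homotopic in $W$, and $\rho$ kills it. ∎

### Two singular fibres

Let $L\subset M=\Sigma(2,p,q)$ be the link in part 1. Its exterior is Seifert fibred over an annulus with one cone point, of order 2. Projection to the base orbifolds gives a commutative square
$$\begin{array}{ccc}
\pi_1(M\setminus L)&\longrightarrow&\langle a,b\mid a^2\rangle\\
\downarrow&&\downarrow\\
\pi_1M&\longrightarrow&\langle a,b\mid a^2,b^p,(ab)^q\rangle .
\end{array}$$
The singular fibre of order $p$ maps to a conjugate of a generator of $\langle b\rangle$.

Send $b$ to a rotation through $\pi-\pi/p$, and $a$ to the half-turn about a unit vector $v$. As $v$ moves from the axis of $b$ to a perpendicular direction, the rotation angle of $ab$ moves from $\pi/p$ to $\pi$. Choose $v$ so that this angle is $\pi-\pi/q$. Since $p$ and $q$ are odd, $b^p=(ab)^q=1$. We obtain $\rho:\pi_1M\to SO(3)$, nontrivial on a component of $L$.

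To prove accessibility, let $Z=S^2\times SO(3)$, a smooth irreducible affine variety. Map it to $R(\langle a,b\mid a^2\rangle)$ by
$$(v,\beta)\longmapsto\bigl(a\mapsto2vv^{T}-1,\quad b\mapsto\beta\bigr).$$
Let a diagonal matrix $\delta\in A$ act on $Z$ by
$$(v,\beta)\longmapsto(\delta_{11}\,\delta v,\ \delta\beta\delta^{-1}).$$
The map is equivariant, and $((1,0,0),1)$ is a fixed point. Proposition 5.1 now proves part 1.

### Arbitrary homology spheres

**Lemma 5.2.** *Let $M\neq S^3$ be an integral homology sphere. Then $\pi_1M$ has a nontrivial finite quotient $\Pi$ such that $H_3(\Pi;\mathbb Z)$ is generated by the images of the third homology groups of its cyclic subgroups.*

*Proof.* By Zentner's theorem [Z], $\pi_1M$ has an irreducible representation $\tau$ in $SL_2(\mathbb C)$. Choose $\gamma$ with $\tau(\gamma)\ne1$. Consider the finitely generated ring obtained by adjoining to $\mathbb Z[1/2]$ the matrix entries of $\tau$ and the inverse of a nonzero entry of $\tau(\gamma)-1$.

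By the Nullstellensatz this ring maps to a number field. A number field has infinitely many primes of degree one, so the ring maps to $\mathbb F_\ell$ for some odd prime $\ell$. The resulting image of $\pi_1M$ in $SL_2(\mathbb F_\ell)$ is nontrivial and perfect. Its image $\Pi$ in $PSL_2(\mathbb F_\ell)$ is therefore nontrivial.

By transfer, $H_3(\Pi)$ is generated by the images of $H_3(S)$ for the Sylow subgroups $S$. By Dickson's description of $PSL_2(\mathbb F_\ell)$, each $S$ is cyclic or dihedral, counting the Klein four-group as dihedral. So $S$ acts faithfully on $S^2$ by rotations. The Gysin sequence in equivariant homology contains
$$H_3^S(S^2)\longrightarrow H_3(S)\longrightarrow H_0(S)=\mathbb Z.$$
Since $H_3(S)$ is finite, the first map is onto.

Let $\Omega\subset S^2$ be the finite set of points with nontrivial stabilizer. Then
$$H_3^S(S^2,\Omega)=H_3(S^2/S,\Omega/S)=0.$$
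Thus $H_3^S(\Omega)\to H_3(S)$ is onto. Its source is a sum of third homology groups of point stabilizers, and these stabilizers are cyclic. ∎

**Lemma 5.3.** *Let $\rho:\pi_1M\to\Pi$ be a surjection as in Lemma 5.2. There is a link $L_0\subset M$ such that $\pi_1(M\setminus L_0)\to\Pi$ factors through a finitely generated free group.*

*Proof.* For each nontrivial cyclic subgroup of $\Pi$, take a lens space with that fundamental group. Each is a union of two solid tori. Wedge these lens spaces together at points on the cores of their first solid tori. Attach finitely many 2-cells along loops in the wedge of these cores, to obtain a complex $T$ with $\pi_1T=\Pi$.

By the choice of $\Pi$, the map $H_3(T)\to H_3(\Pi)$ is onto. Hopf's exact sequence
$$H_3(T)\to H_3(\Pi)\to(\pi_2T)_\Pi\to H_2(T)$$
then shows that its last map is injective.

Realize $\rho$ by a map $j:M^{(2)}\to T$ on a 2-skeleton. The obstruction to extending $j|_{M^{(1)}}$ over $M$ lies in
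$$H^3(M;\pi_2T)\cong H_0(M;\pi_2T)=(\pi_2T)_\Pi.$$
Here we use Poincaré duality and the surjectivity of $\rho$. The image of the obstruction in $H_2(T)$ is $j_*\partial[M]$, where $\partial:H_3(M,M^{(2)})\to H_2(M^{(2)})$ is the boundary map. This is zero because $[M]$ is an absolute cycle. So the obstruction vanishes, and $\rho$ is induced by a map $M\to T$.

Let $\Theta\subset T$ consist of the cores of the second solid tori and the centres of the added 2-cells. It has a product neighbourhood $\Theta\times D^2$, and $T\setminus\Theta$ deformation retracts to a finite wedge of circles. Make $M\to T$ transverse to $\Theta$, using the $D^2$ coordinate. The preimage of $\Theta$ is a link $L_0$, whose complement maps to $T\setminus\Theta$. ∎

To prove part 2, take $\rho$ and $L_0$ as above and embed $\Pi$ in some $U(n)$. Add to $L_0$ a disjoint knot on which $\rho$ is nontrivial, and call the resulting link $L$. The pullback of $\rho$ to $\pi_1(M\setminus L)$ factors through a finitely generated free group, so it is accessible. By Proposition 5.1, $L$ is not concordant to any link in $S^3$. ∎

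**Remark.** This method cannot give a one-component example. A knot group maps 2-connectedly onto $\mathbb Z$, so by Theorem 3.1 all its accessible representations are abelian.

## References

[AL] A. S. Levine, *Nonsurjective satellite operators and piecewise-linear concordance*, Forum Math. Sigma 4 (2016).

[Cha] J. C. Cha, *Injectivity theorems and algebraic closures of groups with coefficients*, Proc. London Math. Soc. 96 (2008), 227–250.

[CO] J. C. Cha and K. E. Orr, *Transfinite Milnor invariants for 3-manifolds*, arXiv:2002.03208.

[D1] C. W. Davis, *Topological concordance of knots in homology spheres and the solvable filtration*, arXiv:1803.01086.

[D2] C. W. Davis, *Whitney tower concordance and knots in homology spheres*, arXiv:2303.14509.

[FQ] M. H. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.

[GR] M. Gerstenhaber and O. S. Rothaus, *The solution of sets of equations in groups*, Proc. Nat. Acad. Sci. USA 48 (1962), 1531–1533.

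[HLL] J. Hom, A. S. Levine and T. Lidman, *Knot concordance in homology cobordisms*, Duke Math. J. 171 (2022).

[L1] J. P. Levine, *Link concordance and algebraic closure, II*, Invent. Math. 96 (1989), 571–592.

[L2] J. P. Levine, *Link invariants via the eta invariant*, Comment. Math. Helv. 69 (1994), 82–119.

[MRV] A. Montoli, D. Rodelo and T. Van der Linden, *Intrinsic Schreier special objects*, arXiv:2102.05877.

[S] J. Stallings, *Homology and central series of groups*, J. Algebra 2 (1965), 170–181.

[Z] R. Zentner, *Integer homology 3-spheres admit irreducible representations in $SL(2,\mathbb C)$*, Duke Math. J. 167 (2018), 1643–1712.
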